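# Linear Nash Equilibria in Two-Dimensional Cheap Talk: A Short Proof and a Correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a quadratic cheap talk problem, a biased encoder describes a source to a decoder. For a source with two independent and identically distributed components, Kazıklı, Gezici and Yüksel classified the bias vectors and source densities that admit an informative Nash equilibrium with a linear encoder. We give a short, self-contained proof of this classification. One monotonicity inequality shows that every such equilibrium acts as an orthogonal projection. One identity for the characteristic function then decides when it exists. The identity also shows that one implication of the original statement is false: with equal biases, an asymmetric source can admit an informative linear equilibrium. We give an explicit example and replace symmetry by an exact condition. This condition is equivalent to symmetry when the characteristic function has no zeros or the source is determined by its moments.

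## 1 Introduction

When an encoder and a decoder share a cost function and messages are free, nothing is gained by withholding information. This changes when the encoder is biased. Crawford and Sobel (1982) showed that a scalar source is then quantized in every equilibrium, which rules out informative linear encoders. In two dimensions there is a direction orthogonal to the bias, along which the players agree, and the encoder may be able to report that component exactly.

The main theorem of Kazıklı, Gezici and Yüksel (2021), the first theorem of their Section 3, describes when this happens for independent and identically distributed (i.i.d.) components with biases $b_1,b_2$. It states that an informative linear equilibrium always exists if $b_1b_2=0$ or $b_1=-b_2$. It states that one exists exactly for symmetric sources if $b_1=b_2\ne0$, and exactly for Gaussian sources in the remaining case.

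In this paper we prove these assertions from first principles, with one exception. The necessity of symmetry for $b_1=b_2\neq 0$ is false as stated, and we prove the necessary and sufficient condition that takes its place.

### 1.1 Preliminaries

The source is $M=[M_1,M_2]^T$, where $M_1,M_2$ are i.i.d. with variance $\sigma^2\in(0,\infty)$. The encoder sends $Z=\gamma^e(M)$ and the decoder takes the action $U=\gamma^d(Z)$. Both policies are Borel maps from $\mathbb R^2$ to $\mathbb R^2$. For a fixed bias $b=[b_1,b_2]^T$, their respective costs are

$$J^e=\mathbb E\|M-U-b\|^2,\qquad J^d=\mathbb E\|M-U\|^2 .$$

**Definition 1.** A pair $(\gamma^e,\gamma^d)$ is a *Nash equilibrium* if neither player can lower its cost by changing only its own policy. It is *linear* if $\gamma^e(m)=Am$ for a matrix $A$, with scalar messages padded by a zero. The decoder is not required to be linear. The equilibrium is *informative* if $Z$ and $M$ are dependent, which for a linear encoder means $A\ne0$.

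Subtracting the mean from the source, and shifting the decoder's input and output accordingly, preserves linear equilibria. We therefore take $\mathbb E[M]=0$ throughout.

**Assumption 1.** $M_1$ has a density $f$, and its support is an interval, possibly unbounded.

We write $I$ for the interior of this interval and $\Omega=I\times I$. Every nonempty open subset of $\Omega$ has positive probability.

**Remark 1.** This is how we read the setting of Kazıklı et al. (2021). Their theorem refers to a density, they assume that open sets in the support have positive measure, and their argument treats the support as connected. We use Assumption 1 only for the "only if" statements, which fail without it (Remark 3). We do not require $f$ to be continuous or to be positive almost everywhere on $I$.

### 1.2 Literature Review

Communication along directions of agreement goes back to Battaglini (2002), who considers two encoders. Levy and Razin (2007) show that, with one encoder, a report about one dimension can leak information about another and thereby limit communication. Sarıtaş, Yüksel and Gezici (2017) construct linear equilibria that reveal the unbiased coordinates. Lipnowski and Ravid (2026) study a related game in which the decoder is restricted to linear policies.

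The closest work is Kazıklı et al. (2021), which contains the only earlier proof we know. It analyzes pairs of quantization bins and then connected sets of decoder actions, using a nonsmooth mean value theorem and a four-case geometric argument. This leads to a constant regression condition, which is resolved by citing Kagan, Linnik and Rao (1973, Theorem 5.3.1). We reach the same regression condition, and the equilibria we construct are theirs. We use none of their lemmas and no characterization theorem.

Our tools are classical. Adding two incentive constraints to obtain monotonicity is standard in mechanism design (Rochet, 1987). Lemma 1 is a Steinhaus-type convolution argument. The characterization of the Gaussian law by constant regression is due to Rao (1967) and Kagan et al. (1973), and the short iteration we use for it also appears in Key (n.d., Lemma 2.1). Compactly supported characteristic functions are a familiar source of counterexamples (Feller, 1971, Section XV.2). Their use against the necessity of symmetry in this game appears to be new.

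### 1.3 Contributions

1. We show directly that the decoder's action in a linear equilibrium is the orthogonal projection of the source onto a subspace orthogonal to the bias (Lemma 2). No continuity of the decoder is assumed.
2. We obtain the classification from a single identity for the characteristic function (Theorem 1).
3. We give an asymmetric source with an informative linear equilibrium under equal biases (Proposition 1).

## 2 Geometric Properties of Linear Nash Equilibria

A linear encoder of rank one pools the observations on each chord

$$L_s=\{m\in\Omega: a^Tm=s\},$$

where $a$ is a fixed vector. Equilibrium conditions hold only almost surely, and the next lemma lets us use them along entire chords.

**Lemma 1.** *Suppose that Assumption 1 holds and $a_1a_2\ne0$. Let $G\subseteq\Omega$ be a Borel set with $\mathbb P(M\in G)=1$. Then $G\cap L_s$ is dense in $L_s$ for Lebesgue-almost every $s$.*

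If $f>0$ almost everywhere on $I$, this is immediate from Fubini's theorem. Appendix A treats the general case. We can now describe all informative linear equilibria.

**Lemma 2.** *Suppose that Assumption 1 holds. Let $A\neq0$, and let $\Pi$ be the orthogonal projection onto the row space of $A$. The encoder $\gamma^e(m)=Am$ is part of a Nash equilibrium if and only if*

$$\Pi b=0\qquad\text{and}\qquad \mathbb E[M\mid \Pi M]=\Pi M\ \text{ a.s.}\tag{1}$$

*The "if" part does not need Assumption 1.*

The proof is in Appendix B. Its idea is that the encoder always chooses the available action nearest to $m-b$, and nearest-point maps are monotone. An observation can slide along its chord in either direction without changing the action. Monotonicity then forces the component of the action parallel to the chords to vary at most quadratically between nearby chords, so this component is constant. The bias can have no component in the revealed direction, since the encoder would otherwise shift its report.

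**Remark 2.** Independence is not essential to Lemma 2. If $M$ has any joint density that is positive almost everywhere on a convex open set $\Omega$ and zero outside it, Fubini's theorem gives the conclusion of Lemma 1 for every $a\neq0$. The main argument of Appendix B then covers all encoders of rank one.

## 3 Existence of Linear Nash Equilibria

Let $\varphi(\theta)=\mathbb E[e^{i\theta M_1}]$ be the characteristic function of the centered source. It is twice continuously differentiable, with $\varphi'(0)=0$ and $\varphi''(0)=-\sigma^2$.

**Theorem 1.** *Let $M_1,M_2$ be i.i.d. with finite variance and satisfy Assumption 1.*

*(i) If $b_1=0$ or $b_2=0$, there is an informative linear Nash equilibrium in which the encoder reveals a component with zero bias.*

*(ii) If $b_1b_2\neq0$ and $|b_1|\ne|b_2|$, there is an informative linear Nash equilibrium if and only if the source is Gaussian.*

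*(iii) If $b_1=b_2\ne0$, there is an informative linear Nash equilibrium if and only if*

$$\varphi'(\theta)\,\overline{\varphi(\theta)}\ \text{ is real for every }\theta\in\mathbb R.\tag{2}$$

*Every source that is symmetric about its mean satisfies (2). Conversely, (2) implies symmetry if $\varphi$ has no real zeros, or if $M_1$ has finite moments of all orders and they determine its law.*

*(iv) If $b_1=-b_2\ne0$, there is an informative linear Nash equilibrium.*

*Parts (i) and (iv), and the "if" statements in (ii) and (iii), hold without Assumption 1.*

The proof is in Appendix C. Parts (i), (ii) and (iv), and the sufficiency of symmetry in (iii), are as stated by Kazıklı et al. (2021). Part (iii) recovers their necessity statement for every source with $\mathbb E[e^{\varepsilon|M_1|}]<\infty$ for some $\varepsilon>0$, since such a source is determined by its moments. This includes all bounded sources and all log-concave sources.

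Condition (2) says that the phase of $\varphi$ is constant on each interval where $\varphi$ does not vanish. Symmetry says that $\varphi$ is real everywhere. The two differ because the phase can change across a region where $\varphi$ is zero.

**Proposition 1.** *The function*

$$f(x)=\frac{3}{2\pi}\Big(\frac{\sin x}{x}\Big)^4\,(1+\sin 10x)$$

*is a probability density with mean zero and finite variance, and it is positive almost everywhere on $\mathbb R$. It is not symmetric, but it satisfies (2). Hence this source admits an informative linear Nash equilibrium for every $b_1=b_2\neq0$.*

The proof is in Appendix D. In this equilibrium the encoder sends $z=m_2-m_1$ and the decoder takes the action $[-z/2,\ z/2]^T$.

**Remark 3.** Assumption 1 cannot simply be dropped. Suppose that $M_1\in\{0,1\}$ and $\|b\|<1/2$. Sending $M$ to a decoder that rounds to the nearest point of $\{0,1\}^2$ is then a linear equilibrium, whatever the direction of $b$.

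A density with a gap in its support also causes a failure. Let $M_1$ be a Bernoulli$(0.45)$ variable plus independent uniform noise on $[-\varepsilon,\varepsilon]$. Take $b_1=b_2=\varepsilon$ and $Z=M_2-M_1$. The actions $\mathbb E[M\mid Z]$ fill three short segments orthogonal to $b$, centered at $(0,1)$, $(1,0)$ and $(\kappa,\kappa)$, where $\kappa=0.45^2/(0.45^2+0.55^2)\approx0.40$. Let unused messages induce one of these actions. For small $\varepsilon$, the segment nearest to $m-b$ is the one that $m$ induces, and the nearest point on it is the induced action. Thus a bounded asymmetric source has an informative linear equilibrium.

## 4 Conclusion

We have shown that a linear equilibrium of the two-dimensional cheap talk problem acts as an orthogonal projection that annihilates the bias. For i.i.d. sources, its existence reduces to one identity for the characteristic function. This gives an elementary proof of the classification of Kazıklı, Gezici and Yüksel, with symmetry replaced by the exact condition (2) in the case of equal biases.

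## Appendix A. Proof of Lemma 1

Let $Q=J_1\times J_2\subseteq\Omega$ be a bounded open rectangle with rational corners. Let $F$ be the set of $s$ for which $G\cap Q\cap L_s$ has length zero. By Fubini's theorem, $F$ is Borel and $\{m\in G\cap Q:a^Tm\in F\}$ has area zero. Hence $\mathbb P(M\in Q,\ a^TM\in F)=0$. Define

$$p(x)=\int_{J_2}\mathbf 1_F(a_1x+a_2y)f(y)\,dy,\qquad q(y)=\int_{J_1}\mathbf 1_F(a_1x+a_2y)\,dx .$$

Since $a_1a_2\ne0$, each of these is, up to scaling, the convolution of a bounded function with an integrable one. Both are therefore continuous, and both are nonnegative.

We have shown that $\int_{J_1}pf=0$, so $p=0$ on $J_1$ by Assumption 1. Then $\int_{J_2}qf=\int_{J_1}p=0$, so likewise $q=0$ on $J_2$. Thus $\{m\in Q:a^Tm\in F\}$ has area zero, and almost every chord that meets $Q$ also meets $G\cap Q$. There are countably many rectangles $Q$, and they form a base for the topology of $\Omega$. The lemma follows. ∎

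## Appendix B. Proof of Lemma 2

Note that $AM$ and $\Pi M$ determine each other.

**Sufficiency.** Assume (1), and let $\gamma^d(z)=A^+z$, where $A^+$ is the pseudoinverse of $A$. The action is $A^+AM=\Pi M=\mathbb E[M\mid AM]$, so the decoder is optimal. Every available action lies in the range of $\Pi$. The point of this range nearest to $m-b$ is $\Pi(m-b)=\Pi m$, so the encoder is optimal as well.

**Necessity.** Consider an equilibrium, and let $g(m)=\gamma^d(Am)$. Optimality of the decoder gives $g(M)=\mathbb E[M\mid\Pi M]$ a.s. In particular, both costs are finite, $\mathbb E[g(M)]=0$, and $\Pi g(M)=\Pi M$ a.s.

For a fixed $m'$, the encoder could send $Am'$ whenever doing so is strictly better, so that event has probability zero. Apply this to countably many $m'$ whose actions are dense in $g(\mathbb R^2)$. We obtain a Borel set $G\subseteq\Omega$ of probability one such that, for all $m\in G$ and $m'\in\mathbb R^2$,

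$$\Pi g(m)=\Pi m,\qquad \|m-b-g(m)\|\le\|m-b-g(m')\|.\tag{3}$$

*Step 1: $g(M)=\Pi M$ a.s.* This is clear if $\Pi$ is the identity. It follows from independence if $\Pi$ projects onto a coordinate axis. Otherwise $\Pi=aa^T$ for a unit vector $a$ with $a_1a_2\ne0$. Choose a unit vector $c$ orthogonal to $a$, and write $m=sa+tc$.

By Lemma 1, the open interval $\Sigma=a^T\Omega$ has a subset $D$ of full Lebesgue measure such that $G\cap L_s$ is dense in $L_s$ for $s\in D$. The set $D$ is dense in $\Sigma$, and $a^TM\in D$ a.s. Since $g$ is constant on each chord, (3) extends by continuity to all $m\in L_s$ with $s\in D$. On such a chord, $g=sa+h(s)c$ for a real number $h(s)$.

Take $m=sa+tc$ and $m'=s'a+t'c$ in $\Omega$ with $s,s'\in D$. Square the inequality in (3), and add it to the same inequality with $m$ and $m'$ exchanged. The result is $(m-m')^T(g(m)-g(m'))\ge0$, that is,

$$(s-s')^2+(t-t')\big(h(s)-h(s')\big)\ \ge\ 0.\tag{4}$$

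Given $s_0\in\Sigma$, choose $t_0$ and $\delta>0$ such that the square $|s-s_0|\le\delta$, $|t-t_0|\le\delta$ lies in $\Omega$. Taking $t'=t_0$ and $t=t_0\pm\delta$ in (4) gives

$$|h(s)-h(s')|\le \frac{(s-s')^2}{\delta}\qquad\text{for } s,s'\in D\cap[s_0-\delta,s_0+\delta].$$

Subdivide the interval between $s$ and $s'$, at points of $D$, into steps of length at most $\varepsilon$. Summing the bounds gives $|h(s)-h(s')|\le\varepsilon|s-s'|/\delta$ for every $\varepsilon>0$. Hence $h$ is constant on $D$ near each point of the interval $\Sigma$, and so it is constant on $D$. The constant is $\mathbb E[c^Tg(M)]=0$. This proves Step 1, which is the second condition in (1).

*Step 2: $\Pi b=0$.* The points $m\in G$ with $g(m)=\Pi m$ form a set of probability one, which is dense in $\Omega$. By (3) and continuity,

$$\|m-b-\Pi m\|\le\|m-b-\Pi m'\|\qquad\text{for all } m,m'\in\Omega.$$

The two vectors have the same component orthogonal to the range of $\Pi$, so $\|\Pi b\|\le\|\Pi(m-m'-b)\|$. Taking $m'=m-\varepsilon b$ with small $\varepsilon>0$ gives $\|\Pi b\|\le(1-\varepsilon)\|\Pi b\|$. Hence $\Pi b=0$. ∎

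## Appendix C. Proof of Theorem 1

If $b_j=0$, the projection onto the $j$th axis satisfies (1) by independence. This proves (i).

Now let $b_1b_2\neq0$. Exchanging the components if necessary, assume $|b_2|\le|b_1|$, and put $r=-b_2/b_1$. The only nonzero orthogonal projection with $\Pi b=0$ is the projection onto the span of $[r,1]^T$. By Lemma 2, an informative linear equilibrium exists if and only if

$$\mathbb E[M_1-rM_2\mid rM_1+M_2]=0 .$$

By uniqueness of Fourier transforms of finite signed measures, this is equivalent to $\mathbb E[(M_1-rM_2)e^{i\theta(rM_1+M_2)}]=0$ for all $\theta$. By independence, that condition reads

$$\varphi'(r\theta)\,\varphi(\theta)=r\,\varphi(r\theta)\,\varphi'(\theta)\qquad\text{for all }\theta\in\mathbb R.\tag{5}$$

Let $(-\theta_0,\theta_0)$, with $0<\theta_0\le\infty$, be the largest interval around the origin on which $\varphi$ has no zero. It is symmetric because $\varphi(-\theta)=\overline{\varphi(\theta)}$.

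**Part (iv).** Here $r=1$, and (5) always holds.

**Part (ii).** Here $0<|r|<1$. A Gaussian source has $\varphi'(\theta)=-\sigma^2\theta\varphi(\theta)$, so it satisfies (5). Conversely, assume (5), and put

$$k(\theta)=\frac{\varphi'(\theta)}{\theta\,\varphi(\theta)},\qquad 0<|\theta|<\theta_0 .$$

Then (5) says that $k(\theta)=k(r\theta)$. Therefore

$$k(\theta)=\lim_{n\to\infty}k(r^n\theta)=\varphi''(0)=-\sigma^2,$$

and $\varphi(\theta)=e^{-\sigma^2\theta^2/2}$ on $(-\theta_0,\theta_0)$. If $\theta_0$ were finite, continuity would give $\varphi(\theta_0)\ne0$, contradicting maximality. Hence $\theta_0=\infty$ and the source is Gaussian.

**Part (iii).** Here $r=-1$. Since $\varphi(-\theta)=\overline{\varphi(\theta)}$ and $\varphi'(-\theta)=-\overline{\varphi'(\theta)}$, identity (5) is exactly (2). A symmetric source has real $\varphi$, so it satisfies (2).

Conversely, (2) makes $\varphi'/\varphi$ real on $(-\theta_0,\theta_0)$, so $\varphi(\theta)=\exp\int_0^\theta\varphi'/\varphi$ is real there. If $\varphi$ has no zeros, it is real everywhere and the source is symmetric. If all moments are finite, then $\varphi^{(n)}(0)=i^n\mathbb E[M_1^n]$ is real for every $n$, so the odd moments vanish. Thus $M_1$ and $-M_1$ have the same moments. When the moments determine the law, the source is again symmetric.

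Finally, the existence statements used only the "if" part of Lemma 2, so they do not need Assumption 1. ∎

## Appendix D. Proof of Proposition 1

Let $f_0(x)=\frac3{2\pi}(\sin x/x)^4$, which is an even probability density. The function $(\sin x/x)^4$ is the characteristic function of a sum of four independent uniform variables on $[-1,1]$. By Fourier inversion, the characteristic function $\varphi_0$ of $f_0$ is real, even, and zero outside $[-4,4]$.

The function $f(x)=f_0(x)(1+\sin10x)$ is nonnegative, has countably many zeros, and satisfies $x^2f(x)=O(x^{-2})$. Its Fourier transform is

$$\varphi(\theta)=\varphi_0(\theta)+\frac{\varphi_0(\theta+10)-\varphi_0(\theta-10)}{2i}.$$

For $|\theta|<6$ we have $\varphi=\varphi_0$. In particular, $\varphi(0)=1$ and $\varphi'(0)=0$, so $f$ is a density with mean zero and finite variance.

Both $\varphi$ and $\varphi'$ are real for $|\theta|<6$, and both are purely imaginary for $|\theta|>4$. These two regions cover $\mathbb R$, so (2) holds. On the other hand, $f(x)-f(-x)=2f_0(x)\sin10x$ is nonzero almost everywhere, so $f$ is not symmetric about its mean. The equilibrium exists by Theorem 1(iii). ∎

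## References

Battaglini, M. (2002). Multiple referrals and multidimensional cheap talk. *Econometrica* 70(4), 1379–1401.

Crawford, V. P. and Sobel, J. (1982). Strategic information transmission. *Econometrica* 50(6), 1431–1451.

Feller, W. (1971). *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. Wiley.

Kagan, A. M., Linnik, Yu. V. and Rao, C. R. (1973). *Characterization Problems in Mathematical Statistics*. Wiley.

Kazıklı, E., Gezici, S. and Yüksel, S. (2021). Signaling games in multiple dimensions: Geometric properties of equilibrium solutions. arXiv:2108.05240.

Key, E. S. (n.d.). Yet another way to identify the normal distribution. Manuscript, University of Wisconsin–Milwaukee.

Levy, G. and Razin, R. (2007). On the limits of communication in multidimensional cheap talk: A comment. *Econometrica* 75(3), 885–893.

Lipnowski, E. and Ravid, D. (2026). Communicating about endogenous issues. arXiv:2609.00380.

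Rao, C. R. (1967). On some characterisations of the normal law. *Sankhyā, Series A* 29, 1–14.

Rochet, J.-C. (1987). A necessary and sufficient condition for rationalizability in a quasi-linear context. *Journal of Mathematical Economics* 16(2), 191–200.

Sarıtaş, S., Yüksel, S. and Gezici, S. (2017). Quadratic multi-dimensional signaling games and affine equilibria. *IEEE Transactions on Automatic Control* 62(2), 605–619.
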